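# Topological edge states of the $\mathcal{PT}$-symmetric Su-Schrieffer-Heeger model: Exact thresholds for arbitrary gain and loss

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine exactly where the edge states of a finite, parity-time ($\mathcal{PT}$) symmetric Su-Schrieffer-Heeger (SSH) chain coalesce, for arbitrary mirror-symmetric hoppings and gain-loss profiles. When gain and loss alternate, the known two-state estimate is a lower bound on this threshold. We bound its error from both sides and correct the two-state energies so that their relative error stays small through the exceptional point. When gain and loss are confined near the ends of a regular chain of $M$ sites, the threshold of the entire spectrum either stays bounded away from zero or scales as $e^{-M/(\nu\xi)}$, where $\xi$ is the localization length and $\nu$ is odd. Every odd $\nu$ occurs, whereas the two-state model captures only $\nu=1$.

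## I. Introduction

Topological lattices support boundary modes whose existence is fixed by the bulk bands [1,2]. In photonic realizations one can also add gain and loss. If these respect $\mathcal{PT}$ symmetry, the spectrum can remain real until two modes merge at an exceptional point [3]. The SSH chain is the standard setting for combining the two effects [4,5]. Its edge states hybridize in a finite lattice, and non-Hermiticity can return them to zero energy, as observed in waveguide arrays [6].

Tzortzakakis *et al.* [7] projected the Hamiltonian onto two ansatz edge states and predicted an exceptional point at

$$|\bar\gamma|=|C|, \tag{1}$$

where $C$ is the coupling between these states and $\bar\gamma$ is the gain averaged over one of them. They tested Eq. (1) numerically for several inhomogeneous profiles. Yang, Poddubny and Lee [8] recently applied a two-mode projection to all pairs of levels. For a single gain-loss pair, a geometry also studied in Ref. [9], they found that either the edge or the bulk can break the symmetry first.

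Exact results exist for special profiles. Midya and Sahu [10] located the exceptional point for gain and loss on the two end sites. Barnett and Joglekar [11] treated a pair at the ends or at the center, and bounded the threshold for uniform alternating gain and loss. To our knowledge, neither an exact threshold nor an error bound for Eq. (1) is available for a general profile.

In this paper, we obtain both. We also give conditions under which the bulk stays real, so that the edge states set the threshold of the whole chain, and we find profiles for which Eq. (1) is wrong by a factor exponential in the chain length. All results are analytical.

Section II collects the required properties of the Hermitian chain, and Sec. III derives the exact criterion. We apply it to alternating gain and loss in Sec. IV and to boundary profiles of arbitrary sign in Sec. V. Section VI concludes.

## II. Hermitian SSH model

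Take a chain of $M=2N\ge4$ sites with the Hamiltonian

$$\mathcal H=\sum_{m=1}^{M-1}t_m\big(|m\rangle\langle m+1|+\mathrm{h.c.}\big),\qquad t_m=t_{M-m}>0, \tag{2}$$

and write $v_n=t_{2n-1}$, $w_n=t_{2n}$. It commutes with the reflection $\mathcal P$ and anticommutes with $\Sigma_z=\sum_m(-1)^{m-1}|m\rangle\langle m|$. Its eigenvalues are $\pm\epsilon_j$ with $0<\epsilon_1<\dots<\epsilon_N$, and we set $\Delta=\epsilon_2-\epsilon_1$.

We call the chain *regular* if $v_n=v$, $w_n=w$ and $u=w/v>1$. This is the case of Ref. [7], with $\xi=2/\ln u$. Results not restricted to the regular chain hold for all hoppings (2).

### A. Bulk states

For the regular chain and $0<k<\pi$, define $E(k)e^{i\theta(k)}=w+ve^{ik}$ with $E(k)>0$ and $0<\theta<\pi/2$. The solution at energy $E(k)$ with $\phi_0=0$ is

$$\phi_{2n}=\sin nk,\qquad \phi_{2n+1}=\sin(nk+\theta),\qquad \phi_1=\frac{v\sin k}{E(k)}. \tag{3}$$

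Deleting the last site thus leaves the eigenvalues $0$ and $\pm E(j\pi/N)$, $j=1,\dots,N-1$. Cauchy interlacing gives

$$\epsilon_2^2\ge(w-v)^2+4vw\sin^2\frac{\pi}{2N}\ge(w-v)^2+\frac{8vw}{N^2}. \tag{4}$$

We also need the resolvent $G=(E-\mathcal H)^{-1}$ between the bulk levels. The phase $Nk+\theta$ runs from $0$ to $N\pi$. Let $k_j$ be the first point at which it equals $(j+\frac12)\pi$, for $j=0,\dots,N-1$. There $\phi_{M+1}=(-1)^j$, so $\det(E-\mathcal H)=(vw)^N\phi_{M+1}/\phi_1$ alternates in sign along the $N$ decreasing energies $E(k_j)$.

At these energies the Wronskian formula gives $|G_{mm'}|=|\phi_m\phi_{M+1-m'}|/(w\phi_1)$ for $m\le m'$. From $|\sin nk|\le n\sin k$ we have $|\phi_m|\le\min\{1,\,m\phi_1(v+w)/(2v)\}$. Hence

$$|G_{mm'}|\le\frac{v+w}{2vw}\sqrt{d_md_{m'}},\qquad d_m=\min(m,M+1-m). \tag{5}$$

### B. Edge states

For general hoppings, define

$$\ell_n=\prod_{j<n}\frac{v_j}{w_j},\qquad c=\frac{v_1\cdots v_N}{w_1\cdots w_{N-1}}=v_n\ell_n\ell_{N+1-n}. \tag{6}$$

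The last equality holds for every $n$ by mirror symmetry. The left ansatz state has amplitudes proportional to $(-1)^{n-1}\ell_n$ on the sites $2n-1$. For a profile $\Gamma=\mathrm{diag}(\gamma_m)$ with $\gamma_m=\gamma_{M+1-m}$, the parameters in Eq. (1) are

$$|C|=\frac{c}{\sum_n\ell_n^2},\qquad \bar\gamma=\frac{\sum_n\gamma_{2n-1}\ell_n^2}{\sum_n\ell_n^2}. \tag{7}$$

In the regular chain, $\ell_n=u^{1-n}$ and $c=we^{-M/\xi}$.

The ansatz states are only approximate eigenstates, but their amplitudes determine $\mathcal H^{-1}$ exactly. The block $B_{nj}=\langle2n-1|\mathcal H|2j\rangle$ is bidiagonal, and forward substitution gives

$$(B^{-1})_{jn}=(-1)^{j-n}\,\ell_n\ell_{N+1-j}/c\quad(j\ge n), \tag{8}$$

with zero entries for $j<n$.

Let $\Gamma\ge0$ be nonzero, and let $\Gamma_o$ and $\Gamma_e$ be its restrictions to the odd and even sites. In the matrix $X=\Gamma_e^{1/2}B^{-1}\Gamma_o^{1/2}$, remove the alternating signs and reverse the order of the rows. These orthogonal operations turn $X$ into $(\bar\gamma/|C|)K$, where

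$$K_{nj}=\begin{cases}\sqrt{p_np_j},&n+j\le N+1,\\0,&n+j>N+1,\end{cases}\qquad p_n=\frac{\gamma_{2n-1}\ell_n^2}{\sum_j\gamma_{2j-1}\ell_j^2}. \tag{9}$$

Let $\kappa=\|K\|$ be the largest eigenvalue of this nonnegative symmetric matrix. It is at least the expectation value of $K$ in the unit vector $(\sqrt{p_n})$, and at most $(\operatorname{tr}K^2)^{1/2}$. Therefore

$$1-q\le\kappa\le\sqrt{1-q},\qquad q=\sum_{n+j>N+1}p_np_j. \tag{10}$$

As a first application, take $\Gamma=1$ in the regular chain, so that $\epsilon_1=|C|/\kappa$. The map $(n,j)\to(N+1-n,N+1-j)$ sends each term of $q$ to a larger term outside $q$. Thus $q<1/2$ and $\epsilon_1<2|C|$. With $s=N\ln u$,

$$\frac{v}{|C|}=\sum_{j=0}^{N-1}\cosh\frac{(N-1-2j)s}{N}\ge N\Big(1+\frac{s^2}{8}\Big).$$

Using $w-v\le ws/N$ and $v<w$, we find

$$2(w-v)\epsilon_1+\epsilon_1^2<\frac{4vw}{N^2}\,\frac{s+1}{1+s^2/8}\le\frac{8vw}{N^2}.$$

Comparison with Eq. (4) shows that every regular chain satisfies

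$$\Delta>w-v. \tag{11}$$

## III. $\mathcal{PT}$-symmetric SSH model

We now add gain and loss,

$$\mathcal H_{\mathcal{PT}}=\mathcal H+i\Sigma_z\Gamma,\qquad \gamma_m=\gamma_{M+1-m}\in\mathbb R. \tag{12}$$

The rates may have either sign, so this includes every $\mathcal{PT}$-symmetric imaginary potential. The spectrum is invariant under $E\to E^*$ and $E\to-E$, and the characteristic polynomial is a real polynomial in $E^2$.

### A. Bulk states

We first separate the edge pair from the bulk, adapting the Temple-Kato argument [12]. Let all $\gamma_m$ lie in $[\gamma_-,\gamma_+]$, with $\gamma_-\le0\le\gamma_+$, and put $W=\gamma_+-\gamma_-$. Suppose that $W<\epsilon_{j+1}-\epsilon_j$ for some $j$.

Consider an eigenvalue $E=x+iy$ with $x\ne0$. The odd and even parts $a,b$ of its eigenvector obey

$$Bb=(E-i\Gamma_o)a,\qquad B^Ta=(E+i\Gamma_e)b. \tag{13}$$

The numbers $a^\dagger Bb$ and $b^\dagger B^Ta$ are complex conjugates. Their real parts give $\|a\|=\|b\|$, and we set both norms to one. With $\mu_o=a^\dagger\Gamma_oa$ and $\mu_e=b^\dagger\Gamma_eb$, the imaginary parts give

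$$y=\tfrac12(\mu_o-\mu_e),\qquad a^\dagger Bb=x-i\mu,\qquad \mu=\tfrac12(\mu_o+\mu_e).$$

In the state $(a,e^{i\chi}b)/\sqrt2$, with a suitable phase $\chi$, we then have

$$\langle\Gamma\rangle=\mu,\qquad\langle\mathcal H\rangle=\sqrt{x^2+\mu^2},\qquad\langle\mathcal H^2\rangle=x^2-y^2+\langle\Gamma^2\rangle.$$

Both $(\mathcal H-\epsilon_j)(\mathcal H-\epsilon_{j+1})$ and $(\gamma_+-\Gamma)(\Gamma-\gamma_-)$ are positive semidefinite. Adding their expectation values yields

$$(\epsilon_j+\epsilon_{j+1})\sqrt{x^2+\mu^2}-(\gamma_++\gamma_-)\mu\le x^2+\epsilon_j\epsilon_{j+1}-\gamma_+\gamma_-.$$

By the Cauchy-Schwarz inequality, the left side is at least $D_j|x|$, where $D_j=[(\epsilon_j+\epsilon_{j+1})^2-(\gamma_++\gamma_-)^2]^{1/2}>0$. Completing the square,

$$(2|x|-D_j)^2\ge(\epsilon_{j+1}-\epsilon_j)^2-W^2>0. \tag{14}$$

As $\Gamma$ and $\gamma_\pm$ are scaled up from zero, the lines $\operatorname{Re}E=\pm D_j/2$ move continuously and never meet the spectrum. Exactly $2j$ eigenvalues therefore lie between them. In particular, if

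$$W<\Delta, \tag{15}$$

the central strip contains exactly two eigenvalues $\pm E_{\rm edge}$, and $E_{\rm edge}^2$ is real. If $W$ is smaller than every spacing $\epsilon_{j+1}-\epsilon_j$, each bulk eigenvalue is alone in its strip and is real.

By Eq. (11), condition (15) covers all rates $0\le\gamma_m\le w-v$ in a regular chain of any length. General gap-stability estimates [13], which use only the norm of the perturbation, would require $2\max|\gamma_m|<\Delta$.

For the regular chain there is a second useful condition, which resembles Bargmann's bound [14]:

$$\sum_{m=1}^Nm|\gamma_m|<\frac{vw}{v+w}. \tag{16}$$

Under this condition, Eq. (5) shows that $|\Gamma|^{1/2}G|\Gamma|^{1/2}$ has Frobenius norm below one at each $E(k_j)$. The real ratio

$$\frac{\det(E-\mathcal H_{\mathcal{PT}})}{\det(E-\mathcal H)}=\det\big[1-i\Sigma_z\operatorname{sgn}(\Gamma)|\Gamma|^{1/2}G|\Gamma|^{1/2}\big]$$

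then cannot vanish at these energies as $\Gamma$ is switched on, so it stays positive. The characteristic polynomial keeps its $N-1$ sign changes in each band. Hence Eq. (16) guarantees $M-2$ real, nonzero bulk eigenvalues. The remaining two are again $\pm E_{\rm edge}$, with $E_{\rm edge}^2$ real.

Under either condition, the $N-1$ bulk eigenvalues with positive real part are closed under conjugation and have a positive product. Consequently,

$$\operatorname{sgn}E_{\rm edge}^2=\operatorname{sgn}\frac{\det\mathcal H_{\mathcal{PT}}}{\det\mathcal H}. \tag{17}$$

### B. Edge states

To evaluate the determinant, we solve the zero-energy recurrence from the left end. Substituting

$$\psi_{2n-1}=(-1)^{n-1}\ell_n\alpha_n,\qquad\psi_{2n}=i(-1)^n\ell_{N+1-n}\beta_n$$

and using Eq. (6), we obtain

$$\beta_n=\beta_{n-1}+z_{2n-1}\alpha_n,\qquad\alpha_{n+1}=\alpha_n-z_{2n}\beta_n, \tag{18}$$

with $\alpha_1=1$, $\beta_0=0$ and

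$$z_{2n-1}=\gamma_{2n-1}\ell_n^2/c,\qquad z_{2n}=\gamma_{2n}\ell_{N+1-n}^2/c.$$

Let $(\alpha,\beta)$ be the real pair obtained after the steps $z_1,\dots,z_N$. It is nonzero because each step is invertible.

The leading principal minors $Q_m$ of $\mathcal H_{\mathcal{PT}}$ satisfy $|Q_m|=t_1\cdots t_m|\psi_{m+1}|$. The right half of the matrix is the conjugate mirror image of the left half. Expanding about the central bond gives

$$\det\mathcal H_{\mathcal{PT}}=|Q_N|^2-t_N^2|Q_{N-1}|^2=(t_1\cdots t_N)^2\big(|\psi_{N+1}|^2-|\psi_N|^2\big).$$

Both central amplitudes carry the factor $\ell_{\lfloor N/2\rfloor+1}$. For either parity of $N$, it follows that

$$\det\mathcal H_{\mathcal{PT}}/\det\mathcal H=\alpha^2-\beta^2. \tag{19}$$

The ratio $\Theta=\beta/\alpha\in\mathbb R\cup\{\infty\}$ is a finite continued fraction. One starts from $\Theta=0$ and applies, for $m=1,\dots,N$,

$$\Theta\to\Theta+z_m\quad(m\text{ odd}),\qquad\Theta\to\frac{\Theta}{1-z_m\Theta}\quad(m\text{ even}). \tag{20}$$

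Equations (17) and (19) give our central result. Whenever condition (15) holds, or condition (16) in a regular chain,

$$\boxed{\begin{aligned}|\Theta|<1&:\quad\text{two distinct real edge energies},\\|\Theta|=1&:\quad\text{a second-order exceptional point at }E=0,\\|\Theta|>1&:\quad\text{two distinct imaginary edge energies}.\end{aligned}} \tag{21}$$

In the middle case, zero is a double eigenvalue. It has only one eigenvector, since the recurrence fixes an eigenvector from its first component.

Mirror symmetry gives $\bar\gamma/|C|=\sum_{m=1}^Nz_m$. The estimate (1) therefore amounts to replacing each even step in Eq. (20) by an addition.

## IV. $\mathcal{PT}$-symmetric SSH model with alternating gain and loss

We next take $\gamma_m=Ug_m$, with a nonzero profile $0\le g_m\le1$. This class contains all the examples of Ref. [7]. Equation (1) predicts the critical amplitude

$$U_0=\frac{c}{\sum_ng_{2n-1}\ell_n^2}.$$

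### A. Exceptional point

Let $\kappa_j$ be the singular values of $K$, with $\kappa_1=\kappa$. They do not depend on $U$. In sublattice blocks,

$$\frac{\det\mathcal H_{\mathcal{PT}}}{\det\mathcal H}=\det\begin{pmatrix}1&iX^T\\-iX&1\end{pmatrix}=\prod_{j=1}^N\Big(1-\frac{\kappa_j^2U^2}{U_0^2}\Big). \tag{22}$$

The second singular value of $X$ is at most $U/\epsilon_2$, so only the first factor can vanish for $|U|<\epsilon_2$. Throughout $0\le U<\Delta$, the edge energies are therefore real below, coalescent at, and imaginary above

$$U_{cr}=U_0/\kappa,\qquad\text{that is,}\qquad\bar\gamma_{cr}=|C|/\kappa. \tag{23}$$

Here $U_{cr}=\infty$ if $\kappa=0$. Equation (10) gives explicit bounds,

$$\frac{U_0}{\sqrt{1-q}}\le U_{cr}\le\frac{U_0}{1-q}. \tag{24}$$

Thus the two-state model never overestimates the threshold. For finite $U_{cr}$, its relative error $1-U_0/U_{cr}$ lies between $q/2$ and $q$. In the regular chain, summing the geometric series in Eq. (10) gives

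$$q\le\frac{(N-1)U_0^2}{w^2-v^2}. \tag{25}$$

The estimate is exact if and only if $q=0$, which means that $g_m$ vanishes on the even sites of the left half. In particular, a single pair with $g_m=1$ at an odd site $m\le N$ of the regular chain has $U_{cr}=vu^{m-N}$. For $m=1$ this is the result of Ref. [10]. For other $m$ it shows that the approximate edge formula of Ref. [8] gives the zero-energy exceptional point exactly.

At the opposite extreme, $\kappa=0$ if and only if $g_m$ vanishes on the odd sites of the left half. There is then no zero-energy exceptional point at any $U$, although $U_0$ is finite.

The error need not decrease with length. For even $N$ and $g_m=1$ on just the four central sites of a regular chain, Eq. (20) gives $U_{cr}=(\sqrt{w^2+4v^2}-w)/2$, while $U_0=v^2w/(v^2+w^2)$.

We can also certify that no bulk pair of the regular chain breaks the symmetry first. Since $\kappa\ge K_{nn}$, we have $U_{cr}\le vu^{m-N}/g_m$ for every odd $m\le N$. If one such site satisfies

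$$g_mu^{N-m}>N(N+1), \tag{26}$$

then condition (16) holds up to and slightly beyond $U_{cr}$, which is then the exact $\mathcal{PT}$ threshold of the whole spectrum. Both linear profiles of Ref. [7] satisfy Eq. (26) for large $N$. Its random profile does so with probability at least $1-N(N+1)u^{1-N}$.

### B. Effective two-state description

The energies $\pm\sqrt{C^2-\bar\gamma^2}$ of Ref. [7] vanish at the wrong point when $q>0$, so their relative error diverges at the true transition. We replace them by the eigenvalues of

$$\mathcal H^{(\rm eff)}=\epsilon_1\begin{pmatrix}iU/U_{cr}&1\\1&-iU/U_{cr}\end{pmatrix},$$

and define the remaining correction $Z$ by

$$E_{\rm edge}^2=\epsilon_1^2\big(1-U^2/U_{cr}^2\big)Z(U). \tag{27}$$

To bound $Z$, let $U$ be complex with $|U|<\Delta/2$. Every eigenvalue lies within $|U|$ of the spectrum of $\mathcal H$. By continuity, two have modulus at most $\epsilon_1+|U|$, and the others have modulus at least $\epsilon_2-|U|$. Conjugation by $\mathcal P$ reverses $U$, while conjugation by $\Sigma_z\mathcal P$ reverses $\mathcal H_{\mathcal{PT}}$. Hence $E_{\rm edge}^2$ is even and analytic in this disk. By Eq. (22), $Z$ is even, analytic and free of zeros there, with $Z(0)=1$.

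Write $g=\mathrm{diag}(g_m)$. The normalized eigenstates $|\pm\rangle$ of $\mathcal H$ at $\pm\epsilon_1$ are related by $\Sigma_z$ and have opposite parity. The vectors $g^{1/2}|\pm\rangle$ are thus orthogonal, with a common squared norm $\hat g$. Separating their contribution to $\|g^{1/2}\mathcal H^{-1}g^{1/2}\|=1/U_{cr}$ gives

$$\hat g/\epsilon_1\le1/U_{cr}+1/\epsilon_2.$$

Now take $|U|=r=\Delta/3$, so that $\epsilon_2-|E_{\rm edge}|\ge2r$. If $|E_{\rm edge}|>\epsilon_1$, the eigenvalue equation in Birman-Schwinger form requires

$$1\le r\big\|g^{1/2}(E_{\rm edge}-\mathcal H)^{-1}g^{1/2}\big\|\le\frac{r\hat g}{|E_{\rm edge}|-\epsilon_1}+\frac12.$$

In all cases, then, $|E_{\rm edge}|\le\epsilon_1+2r\hat g\le2\epsilon_1(1+\tau)$, where $\tau=r/U_{cr}$. On the unit circle of the variable $\zeta=U^2/r^2$, this means

$$\ln|Z|\le\ln\frac{4(1+\tau)^2}{|1-\tau^2\zeta|}.$$

The right side is nonnegative. By Jensen's formula, its circular mean is $\ln[4(1+\tau)^2/\max(1,\tau^2)]\le\ln16$. Since $\ln|Z|$ has mean zero, its absolute value has mean at most $2\ln16$.

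Each nonconstant Taylor coefficient of $\ln Z$ in $\zeta$ is twice a Fourier coefficient of $\ln|Z|$, so its modulus is at most $4\ln16$. Summing the series, we obtain

$$|\ln Z(U)|\le\frac{100\,U^2}{\Delta^2-9U^2},\qquad0\le U<\Delta/3. \tag{28}$$

The constants are not optimized, but they are independent of the length, the hoppings and the profile. The relative error of $\mathcal H^{(\rm eff)}$ is thus $O(U^2/\Delta^2)$, uniformly through the exceptional point.

## V. $\mathcal{PT}$-symmetric SSH model with compensated gain and loss

Finally, we allow gain and loss to compensate each other within a sublattice. Consider regular chains with $\gamma_m=Ug_m$ on the first $m_0\le N$ sites and their mirror images, and $\gamma_m=0$ elsewhere. The real numbers $g_1,\dots,g_{m_0}$, not all zero, are held fixed as $M$ grows.

With $\tilde\beta=c\beta$, the steps (18) become independent of $M$:

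$$\tilde\beta\to\tilde\beta+g_mu^{1-m}U\alpha\quad(m\text{ odd}),\qquad\alpha\to\alpha-\frac{g_mu^m}{w^2}U\tilde\beta\quad(m\text{ even}). \tag{29}$$

They produce an odd polynomial $\tilde\beta(U)$ of degree at most $m_0$ and an even polynomial $\alpha(U)$ with $\alpha(0)=1$. Let $F=\tilde\beta/\alpha$.

Condition (16) holds for $U<U_*=vw/[(v+w)\sum_{m\le m_0}m|g_m|]$, which is also independent of $M$. By Eq. (21), for $0\le U<U_*$ the entire spectrum is real if and only if

$$|F(U)|\le we^{-M/\xi}. \tag{30}$$

There are only two possibilities. If $F\equiv0$, the spectrum is real for all $U<U_*$ at every length. This happens for $g=(1,0,-u^2)$, where both gain and loss act on sites occupied by the edge state.

Otherwise $F=f_\nu U^\nu[1+O(U^2)]$, with $f_\nu\neq0$ and an odd integer $\nu\le m_0$. Then $|F|$ increases strictly on a fixed interval starting at $U=0$. For large $M$, inverting Eq. (30) gives the threshold of the whole spectrum,

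$$\boxed{U_{cr}=\Big(\frac{w}{|f_\nu|}\Big)^{1/\nu}e^{-M/(\nu\xi)}\Big[1+O\big(e^{-2M/(\nu\xi)}\big)\Big].} \tag{31}$$

The case $\nu=1$, with $f_1=\sum_{m\,\rm odd}g_mu^{1-m}$ summed over $m\le m_0$, reproduces the scaling of Ref. [7]. When $f_1=0$, the transition is mediated by the bulk states and is missed by a projection onto the ansatz states. For example, $g=(1,1,-u^2)$ gives

$$F=\frac{U^3}{v^2-U^2},\qquad U_{cr}\simeq(v^2w)^{1/3}e^{-M/(3\xi)}. \tag{32}$$

For this profile, Eq. (1) predicts the exponentially *large* value $wu^{N-2}$.

It remains to show that every odd $\nu$ occurs, already with the minimal support $m_0=\nu$. We use a classical fact [15]. Suppose two polynomials of degrees $\nu-1$ and $\nu$ have the ratio $\sum_{j\ge0}h_jU^{-j-1}$ at large $U$. If the Hankel determinants $\det(h_{i+j})_{i,j=0}^{n-1}$ are nonzero for $n=1,\dots,\nu$, then Euclid's algorithm lowers the degree by exactly one at each step, down to a nonzero constant.

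Choose $\tilde\beta=U^\nu$ and $\alpha=\sum_{j=0}^{\nu-1}h_jU^{\nu-1-j}$, with $h_j=0$ for odd $j$ and for $j\ge\nu$. Sorting indices by parity factors each Hankel determinant into

$$\det(h_{2i+2j})_{0\le i,j<\lceil n/2\rceil}\;\det(h_{2i+2j+2})_{0\le i,j<\lfloor n/2\rfloor}.$$

Each nonempty factor has one of the free variables $h_0,h_2,\dots,h_{\nu-1}$ along its antidiagonal. Setting the other variables to zero shows that it is a nonzero polynomial. A generic real choice therefore makes all the determinants nonzero.

The remainders in Euclid's algorithm alternate in parity, so every quotient is a real multiple of $U$. Read backwards and normalized to start from $(\alpha,\tilde\beta)=(1,0)$, the algorithm is a sequence of $\nu$ steps of the form (29). It defines a real profile for which $F$ vanishes to order exactly $\nu$.

As an illustration, in units with $w=1$,

$$g=\Big(\frac13,\ \frac{9}{2u^2},\ -\frac{4u^2}{3},\ -\frac{1}{2u^4},\ u^4\Big)$$

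gives $F=U^5/(1-U^2)^2$ and $U_{cr}\simeq e^{-M/(5\xi)}$.

## VI. Conclusions

The two-state condition $|\bar\gamma|=|C|$ can be replaced by the exact condition $|\Theta|=1$, where $\Theta$ is a continued fraction over half of the chain. For alternating gain and loss it becomes $\kappa\bar\gamma=|C|$. This decides whether the edge energies are real for all rates up to $w-v$, at every length, and leads to a two-state model with a uniform error bound. For boundary profiles, we have classified how the threshold of the full spectrum can scale. Shaping $\nu$ sites at each end, with $\nu$ odd, multiplies its decay length by $\nu$ without changing any hopping.

All results assume exact $\mathcal{PT}$ symmetry, and the laws with $\nu>1$ require the lower coefficients of $F$ to be tuned to zero. Our conditions for a real bulk spectrum are sufficient but not necessary. We have not determined the threshold in cases where a bulk pair coalesces first.
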